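\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\w}{\mathsf{W}}

\title[Partial $2$-ovoids from flags]{Large partial $2$-ovoids and nearly orthogonal sets from the flags of a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Bishnoi, Ihringer and Ravi constructed $2$-nearly orthogonal sets in $\F_2^t$, and partial $2$-ovoids of the symplectic space $\w(t-1,2)$, of size $t^{1.12895}$. We give a short proof of their theorem that also raises the exponent to $3/2$. We write down one set of odd size for each flag of an affine plane and check the parities of the intersections directly. No rank estimate or matrix factorisation is needed.
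\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems in finite geometry ask how large a set of points can be if it has few points in each subspace of a given kind. In a polar space, a set with at most $m$ points in each generator is called a \emph{partial $m$-ovoid}. For binary symplectic spaces this is closely tied to a question about parities of sets. The Oddtown theorem of Berlekamp \cite{Berlekamp} says that a $t$-set has at most $t$ odd subsets whose pairwise intersections are all even. Suppose that we only ask for one even intersection among every three of the odd subsets. The characteristic vectors then form a \emph{$2$-nearly orthogonal set} in $\F_2^t$. The Oddtown theorem and the bound on the Ramsey number $R(3,t+1)$ from \cite{AKS} show that such a set has size $O(t^2/\log t)$.

The first constructions, due to Codenotti, Pudl\'ak and Resta \cite{CPR}, had linear size. Golovnev and Haviv \cite{GH} reached roughly $t^{1.088}$ with generalised Kneser graphs. Bamberg, Bishnoi, Ihringer and Ravi established the link with polar spaces and proved the following.

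\begin{Theorem}[{\cite[Theorem 1.5]{BBIR}}]\label{thm:old}
For large $t$, one can explicitly construct at least $t^{1.12895}$ vectors that form a $2$-nearly orthogonal set in $\F_2^t$ and, when $t$ is even, at least $t^{1.12895}$ points that form a partial $2$-ovoid of $\w(t-1,2)$.
\end{Theorem}

The range of $t$ is left implicit in \cite{BBIR}. The proof there gives $4^h$ vectors in dimension about $1.207\,(2+\sqrt2)^h$, and so reaches the stated bound when $h$ is large. It starts from a triangle-free graph related to BCH codes, with adjacency matrix $A$. The $2$-rank of $A+I$ is bounded by a theorem of Deng, Huang, Weng and Xiang \cite{DHWX}, and the vectors are then extracted with Lempel's factorisation theorem for symmetric binary matrices \cite{Lempel}.

More recently, Lu, Wu and Zhou \cite{LWZ} answered a question of Beniamini, Linial and Shraibman \cite{BLS} by constructing triangle-free graphs on $N$ vertices for which $A+I$ has rank at most $3N^{3/4}$ over every field. They stack ordered copies of a directed graph on the flags of a plane, factorise its shifted adjacency matrix, and bound the column space of the resulting block matrix. Combined with Lempel's theorem, this gives Theorem~\ref{thm:old} with exponent $4/3$. It is the shortest earlier route to a better exponent that we know of.

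In this paper we skip the rank computation and the factorisation, and give the vectors by a formula.

\begin{Theorem}\label{thm:main}
Let $q$ be a prime power and let $t\geq 4q^2$. Then $\F_2^t$ contains an explicit $2$-nearly orthogonal set of size $q^3$. If $t$ is even, the same vectors form a partial $2$-ovoid of $\w(t-1,2)$.

In particular, for every $t\geq 16$ there is such a set of size greater than $t^{3/2}/64$, and this exceeds $t^{1.12895}$ for every $t\geq 2^{17}$.
\end{Theorem}

Thus Theorem~\ref{thm:old} follows. A partial $2$-ovoid is also a partial $m$-ovoid for each $m\geq2$, so we obtain \cite[Corollary 1.7]{BBIR} as well, where the exponents are below $\log_{10}16\approx1.204$. When $m$ is large, much bigger sets are given in \cite{CH}.

The graph behind our sets is not new. Codenotti, Pudl\'ak and Resta \cite{CPR} obtained explicit triangle-free Ramsey graphs by ordering the vertices of a directed graph on flags and keeping the forward arcs. Kostochka, Pudl\'ak and R\"odl \cite{KPR} developed this idea further, and ordered flags also underlie \cite{LWZ} and \cite{Verbeken}. Our graph is the one from \cite{CPR} for an ordering that lists the flags line by line, and the reason that it has no triangles is theirs. Our contribution is that, for this ordering, adjacency is the parity of intersection in an explicit family on a small ground set. Compared with \cite{LWZ}, the lines themselves play the role of the layers, so a single copy of each flag is enough.

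Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:construction} contains the construction. The proof uses none of the results cited above.

\section{Background on binary symplectic spaces}\label{sec:background}

We identify a subset $x$ of a $t$-set with its characteristic vector in $\F_2^t$, so that the standard dot product $x\cdot y$ equals $|x\cap y|$ modulo $2$. A family of subsets is \emph{$2$-nearly orthogonal} if its members have odd size and no three distinct members have pairwise odd intersections.

For even $t$, the space $\w(t-1,2)$ is defined by a non-degenerate alternating form on $\F_2^t$, which is unique up to a change of basis. Its points are the non-zero vectors, and its generators are the maximal subspaces on which the form vanishes identically. We need one direction of the correspondence in \cite[Section 5.2]{BBIR}, and we include a proof.

\begin{Lemma}\label{lem:symplectic}
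If $t$ is even, then every $2$-nearly orthogonal set in $\F_2^t$ is a partial $2$-ovoid of $\w(t-1,2)$, where the form is $B(x,y)=x\cdot y+|x|\,|y| \pmod 2$.
\end{Lemma}

\begin{proof}
The form is alternating because $|x|+|x|^2$ is even. Its matrix is $I+J$, where $J$ is the all-ones matrix, and $(I+J)^2=I+tJ=I$, so it is non-degenerate. For sets of odd size, $B(x,y)=0$ means that $|x\cap y|$ is odd. Hence three members on one generator would have pairwise odd intersections.
\end{proof}

\section{The construction}\label{sec:construction}

Let $\cP$ be a finite set of points, and let $\cL$ be a family of subsets of $\cP$, called lines, such that two distinct lines share at most one point. A \emph{flag} is a pair $(P,\ell)$ with $P\in\ell\in\cL$. Fix any total order on $\cL$. For each line $\ell$ take three new elements $a_\ell,b_\ell,c_\ell$, and let $X$ consist of the points and all of these new elements. Then $|X|=|\cP|+3|\cL|$. To a flag $(P,\ell)$ we assign the subset
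\[
  S(P,\ell)\;=\;\{P\}\;\cup\;\{a_\ell,b_\ell\}\;\cup\bigcup_{k<\ell,\ P\in k}\{b_k,c_k\}
\]
of $X$, where $k$ runs over the lines through $P$ that precede $\ell$.

\begin{Proposition}\label{prop:flags}
The sets $S(P,\ell)$ are distinct and form a $2$-nearly orthogonal family.
\end{Proposition}

\begin{proof}
Each set is a point together with disjoint pairs, so it has odd size. Its elements $P$ and $a_\ell$ determine the flag.

Take distinct flags $(P,\ell)$ and $(Q,m)$ with $\ell\leq m$. We claim that
\begin{equation}\label{eq:odd}
  |S(P,\ell)\cap S(Q,m)|\text{ is odd}
  \quad\Longleftrightarrow\quad
  \ell<m\ \text{ and }\ Q\in\ell\setminus\{P\}.
\end{equation}
Each of the two sets meets a triple $\{a_k,b_k,c_k\}$ in $\emptyset$, $\{a_k,b_k\}$ or $\{b_k,c_k\}$. So the triple contributes an odd number of common elements exactly when one set contains $\{a_k,b_k\}$ and the other contains $\{b_k,c_k\}$. As $\ell\leq m$, this happens exactly when $k=\ell<m$ and $Q\in\ell$. The points contribute one common element if $P=Q$, and none otherwise. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
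\begin{equation}\label{eq:parity}
  |S(P,\ell)\cap S(Q,m)|\;\equiv\;[P=Q]+[\ell<m\text{ and }Q\in\ell]\pmod 2.
\end{equation}
If $\ell=m$, then $P\neq Q$ and both terms vanish. If $\ell<m$, then the two terms cancel when $Q=P$, because $P\in\ell$. This proves \eqref{eq:odd}.

Now suppose that three distinct flags $(P_i,\ell_i)$, with $\ell_1\leq\ell_2\leq\ell_3$, give sets with pairwise odd intersections. By \eqref{eq:odd} we have $\ell_1<\ell_2<\ell_3$, as well as $P_2,P_3\in\ell_1$ and $P_3\in\ell_2\setminus\{P_2\}$. The distinct lines $\ell_1$ and $\ell_2$ then share the two points $P_2$ and $P_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cP=\F_q^2$, and let $\cL$ consist of the $q^2$ lines $y=\alpha x+\beta$ with $\alpha,\beta\in\F_q$. There are $q^3$ flags and $|X|=4q^2\leq t$. Regard $X$ as a subset of a $t$-set, and apply Proposition~\ref{prop:flags} and Lemma~\ref{lem:symplectic}.

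Given $t\geq16$, let $q$ be the largest power of $2$ with $4q^2\leq t$. Then $t<16q^2$, so $q^3>t^{3/2}/64$. Finally, if $t\geq2^{17}$, then $t^{3/2-1.12895}\geq 2^{17\cdot 0.37}>64$.
\end{proof}

\begin{Remark}
Join two flags when their sets have odd intersection. This gives a triangle-free graph on $N=q^3$ vertices. Over $\F_2$, the matrix $A+I$ is the Gram matrix of our vectors, so its rank is at most $4N^{2/3}$. The saving comes from ordering the flags by their lines: the last term of \eqref{eq:parity} depends on the first flag only through $\ell$. The cancellation in \eqref{eq:parity} uses characteristic $2$, and we do not improve the bound of \cite{LWZ} over the reals.
\end{Remark}

\section{Conclusion}

The largest $2$-nearly orthogonal set in $\F_2^t$ has size between $\Omega(t^{3/2})$ and $O(t^2/\log t)$, and it would be interesting to find the correct exponent. Proposition~\ref{prop:flags} cannot go beyond $3/2$. Indeed, its hypothesis says that the incidence graph has no $4$-cycle, and such a graph on $n$ vertices has $O(n^{3/2})$ edges.

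By the Oddtown theorem, the odd-intersection graph of any $2$-nearly orthogonal set in $\F_2^t$ is triangle-free with no coclique of size $t+1$. An explicit set with an exponent above $3/2$ would therefore improve the constructive bound $R(3,t)=\Omega(t^{3/2})$ of \cite{Alon,CPR}. It is natural to ask whether a random construction can do better.

\end{document}
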